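# A short proof of the critical sharp front theorem for degenerate diffusion with time delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xu, Ji, Mei and Yin proved that the monostable equation $u_t=D(u^m)_{xx}-d(u)+b(u(t-r,x))$, with $m>1$, has a unique sharp travelling wave. They showed that this wave is increasing, has the minimal speed, and is slowed by the delay. We give a short self-contained proof. Existence follows by shooting. Uniqueness, minimality and the effect of the delay all follow from one sliding lemma and the identity obtained by integrating the equation. No variational formula and no expansion at $\pm\infty$ is needed.

## 1. Introduction

Fix $m>1$ and $D,K>0$. We assume throughout:

**(A)** The functions $b,d$ are Lipschitz on $[0,K]$, $b$ is nondecreasing, $b(0)=d(0)=0$, $b(K)=d(K)$, and $b>d\ge0$ on $(0,K)$.

For a speed $c>0$ and a delay $r\ge0$, the profile of a solution $u=\phi(x+ct)$ satisfies
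$$D(\phi^m)''(t)=c\phi'(t)+d(\phi(t))-b(\phi(t-cr)),\tag{1}$$
where $t$ now denotes the wave variable. A *wave* is a continuous distributional solution $\phi:\mathbb R\to[0,K]$ with $\phi(-\infty)=0$ and $\phi(+\infty)=K$. Waves are not assumed to be monotone. A wave is *sharp* if its zero set is a half-line $(-\infty,t_0]$.

**Theorem.** *For every $r\ge0$ there is a number $c^*=c^*(r)>0$ with the following properties.*

1. *There is a sharp wave $U$ of speed $c^*$, with $U=0$ on $(-\infty,0]$ and $U'>0$ on $(0,\infty)$.*
2. *Every wave of speed $c\le c^*$ has $c=c^*$ and is a translate of $U$.*
3. *Every wave of speed $c>c^*$ is positive and of class $C^2$.*
4. *On $[0,\infty)$, the function $c^*(r)$ is strictly decreasing and $r\,c^*(r)$ is strictly increasing.*

Thus $c^*$ is the minimal speed, both among increasing waves and among all waves. Up to translation, $U$ is the only sharp wave of any speed, and $c^*(r)<c^*(0)$ for $r>0$. This contains the main theorem of [1], Theorem 2.1, as well as the classification of waves in its Theorem 2.2.

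**The hypotheses.** In [1], $b$ and $d$ are $C^2$ and nondecreasing, with $b'(0)>d'(0)$ and $d'(K)\ge b'(K)$. The monostability condition $b>d$ on $(0,K)$ is not displayed among the hypotheses there. It is used in the proof [1, Lemma 3.5], and the authors state it explicitly when they recall their theorem in [4]. It cannot be omitted (see Section 6). So (A) covers the setting of [1].

### Previous results

Without delay, sharp fronts go back to Aronson [7]; see also [8]. With delay, sharp waves were constructed in [2] by shooting from the edge of the support. Uniqueness, minimality and $c^*(r)<c^*(0)$ were proved in [1]. The same scheme was extended to doubly nonlinear diffusion in [3]. Mei, Xu and Yin [5] later proved the monotone dependence of $c^*$ on $r$, again by a phase transform.

The proof in [1] has ten lemmas, three of them imported from [2]. It takes the case $r=0$ from [6]. Besides shooting, it uses:

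- a phase plane in which the delayed term is a nonlocal functional of the trajectory, with a comparison theorem for such trajectories;
- the asymptotics of positive waves at $-\infty$ and of the sharp wave at $+\infty$;
- the Benguria–Depassier variational formula for $c^*(0)$ [6, 9], and the construction of an optimal test function.

### What is new

We keep the idea of shooting from the edge and remove all three ingredients above. They are replaced by two observations.

- A solution that vanishes on a half-line can be slid underneath any wave that is no faster. Looking at the point of contact shows that it is at least as steep as that wave (Lemma 5). This is a simple case of the sliding method [10], and it needs no information on tails.
- Every wave satisfies $\int_{\mathbb R}(b-d)(\phi)\,dt=cK+cr\,b(K)$. A steeper profile makes the left side smaller, while a larger speed or delay makes the right side larger.

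The shooting argument is also shorter. We follow a solution only while it rises, and we treat $r=0$ and $r>0$ together.

As by-products, the hypotheses weaken to (A), minimality is proved against nonmonotone waves, and we obtain the monotonicity of $r\,c^*(r)$, which is not in [1]. The only outside results used are the contraction principle and the standard existence, uniqueness and continuous dependence theorem for ODEs with locally Lipschitz right-hand side.

## 2. Integrating the equation

Put $f=b-d$ and $a(s)=Dms^{m-1}$. Extend $b$ and $d$ to $s>K$ by the constant $b(K)>0$. Let $L$ be a Lipschitz constant for both. Then $0\le d(s)\le Ls$ and $0\le f(s)\le Ls$.

For a continuous solution $\phi\ge0$ of (1), write $P=D(\phi^m)'$. The equation says
$$(P-c\phi)'=d(\phi)-b(\phi(t-cr)).\tag{2}$$
Hence $P$ is continuous and $\phi^m\in C^1$. In particular, our waves have the regularity required in [1]. Where $\phi=0$, the function $\phi^m$ has a minimum, so $P=0$. Where $\phi>0$, we have $\phi\in C^2$ and $P=a(\phi)\phi'$.

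We can rewrite (2) as
$$\Big(c\phi(t)+\int_{t-cr}^{t}b(\phi)-P(t)\Big)'=f(\phi(t)).\tag{3}$$

**Lemma 1.** *Every wave is either positive or sharp, and satisfies*
$$\int_{\mathbb R}f(\phi)\,dt=cK+cr\,b(K).\tag{4}$$

*Proof.* Since $\phi^m$ has finite limits, the mean value theorem gives sequences tending to $-\infty$ and to $+\infty$ along which $P\to0$. Integrating (3) between them gives (4), because $f\ge0$.

Suppose $\phi(t_0)=0$. By (2), $(P-c\phi)'\le L\phi$, so $P(t)\ge c\phi(t)-L\int_t^{t_0}\phi$ for $t\le t_0$. Integrating again, for $t_0-c/L\le t\le t_0$ we get
$$-D\phi^m(t)\ge\big(c-L(t_0-t)\big)\int_t^{t_0}\phi\ge0 .$$
So $\phi=0$ on $[t_0-c/L,t_0]$, and by iteration on $(-\infty,t_0]$. ∎

## 3. Existence

Fix $r\ge0$. A *shot* is a continuous solution $U$ of (1) on an interval $(-\infty,\omega)$, with $0<\omega\le\infty$, that vanishes for $t\le0$ and is positive for $t>0$. Every sharp wave is a translate of a shot.

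**Lemma 2.** *For each $c>0$ there is a unique non-extendable shot $U=U_c$. As $t\downarrow0$,*
$$\frac{P}{U}\to c,\qquad \frac{U^{m-1}}{t}\to\frac{(m-1)c}{Dm}.\tag{5}$$
*If $c_n\to c$, then $U_{c_n}\to U_c$ in $C^1$ on compact subsets of $(0,\omega)$, and $U_{c_n}'>0$ on an interval $(0,\eta]$ independent of $n$.*

*Proof.* Put $g=f$ if $r=0$ and $g=-d$ if $r>0$, so that $|g(s)|\le Ls$. For small $t$, the equation for a shot contains no delay and is equivalent to
$$P(t)=cU(t)-\int_0^t g(U).\tag{6}$$
A solution of (6) is nondecreasing for $t<c/L$. Otherwise there would be a $t\in(0,c/L)$ with $U(t)=\max_{[0,t]}U$ and $P(t)=0$, whereas (6) gives $P(t)\ge(c-Lt)U(t)>0$.

It now follows from (6) that $|P/U-c|\le Lt$ for small $t>0$. Since $P/U=\frac{Dm}{m-1}(U^{m-1})'$, this proves (5) and shows that $U'>0$ for small $t>0$.

We may therefore write $P=U\,v(U)$ near the edge. Then (6) is equivalent to
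$$v(s)=c-\frac1s\int_0^s\frac{a(x)g(x)}{x\,v(x)}\,dx,\qquad t=\int_0^{U(t)}\frac{a(x)}{x\,v(x)}\,dx.\tag{7}$$
The first equation is a form of the integral equation of Gilding and Kersner [8].

Given $\gamma>0$, take any $\delta>0$ with $La(\delta)\le\gamma^2/2$. Consider the bounded continuous functions $v\ge\gamma$ on $(0,\delta]$, with the supremum metric. For every $c\ge2\gamma$, the right side of the first equation maps this set into itself and is a contraction with constant $1/2$. So it has a unique fixed point, which depends continuously on $c$. The second integral in (7) converges because $m>1$, and it determines $U$. This proves the lemma on an initial interval whose length is locally uniform in $c$.

Beyond that interval we solve the regular system
$$U'=\frac{P}{a(U)},\qquad P'=\frac{cP}{a(U)}+d(U)-b(U(t-cr)),\qquad U>0.$$
For $r=0$ this is a locally Lipschitz ODE. For $r>0$, use the variable $t/c$, in which the delay equals $r$. On each successive interval of length $r$ we then have such an ODE with a known forcing term. Unique continuation and continuous dependence follow. ∎

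For a shot $U=U_c$, let $(0,T)$ be the largest interval starting at $0$ on which $U'>0$ and $U<K$. Put $\ell=U(T-)\in(0,K]$ and $N=K+rb(K)$. Integrating (3) gives
$$P(t)+\int_0^t f(U)\le cN\qquad(0<t<T).\tag{8}$$
Both terms on the left are positive. In particular $P$ is bounded, so if $T<\infty$ the shot extends beyond $T$.

**Lemma 3.** *Exactly one of the following holds.*

- *$U$ **connects**: $T=\infty$ and $\ell=K$, so that $U$ is a sharp wave.*
- *$U$ **overshoots**: $T<\infty$, $\ell=K$ and $U'(T)>0$.*
- *$U$ **turns**: $T<\infty$, $\ell<K$, $U'(T)=0$ and $P'(T)<0$.*

*Proof.* If $T=\infty$, then (8) forces $f(\ell)=0$, so $\ell=K$. If $T<\infty$ and $U'(T)>0$, then $\ell=K$ by the definition of $T$.

It remains to consider $T<\infty$ with $U'(T)=0$. Suppose that $P'(T)=d(\ell)-b(U(T-cr))\ge0$. Since $b$ is nondecreasing and $U$ is nondecreasing up to $T$, for $0<t<T$ we have
$$P'(t)\ge d(U(t))-b(U(T-cr))\ge d(U(t))-d(\ell)\ge-L(\ell-U(t)).$$
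Integrating over $(t,T)$ gives
$$a(U(t))\,U'(t)\le L(T-t)(\ell-U(t)).$$
So $\log(\ell-U)$ has bounded derivative as $t\uparrow T$, which contradicts $U(T)=\ell$. Hence $P'(T)<0$. This gives $d(\ell)<b(U(T-cr))\le b(\ell)$, so $\ell<K$. ∎

**Proposition 4.** *For some $c>0$, the shot $U_c$ connects.*

*Proof.* By Lemma 3:

- $U$ overshoots if and only if there is an $S>0$ with $U'>0$ on $(0,S]$ and $U(S)>K$;
- $U$ turns if and only if there is an $S>0$ with $U<K$ on $[0,S]$ and $U'(S)<0$.

By Lemma 2, the two corresponding sets of speeds are open. They are disjoint, and $(0,\infty)$ is connected. It therefore suffices to show that neither set is all of $(0,\infty)$.

If $U$ overshoots, then (8) gives
$$0<\int_0^K a(s)f(s)\,ds=\int_0^T P\,f(U)\,dt\le(cN)^2.$$
This fails for small $c$.

Now let $c^2>4La(K)$, and suppose that $U$ turns. The function $Q=P-cU/2$ is positive for small $t>0$ by (5), and negative at $T$. At its first positive zero we have $Q'\le0$ and $U'=cU/(2a(U))$. But at that point
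$$Q'\ge\frac c2\,U'-f(U)\ge\Big(\frac{c^2}{4a(K)}-L\Big)U>0,$$
a contradiction. ∎

## 4. Sliding and rigidity

In this section $U$ is the shot for $(c,r)$, with $T$ and $\ell$ as above. Let $\phi$ be any wave for parameters $(\tilde c,\tilde r)$ satisfying
$$\tilde c\le c,\qquad \tilde c\,\tilde r\le c\,r.\tag{9}$$
Let $\beta\le\infty$ be the first time at which $\phi$ reaches $\ell$. For $t<\beta$, define the continuous function $\tau(t)\in[0,T)$ by
$$\phi(t)=U(\tau(t)).$$

**Lemma 5.** *The function $t-\tau(t)$ is nondecreasing on $(-\infty,\beta)$.*

*Proof.* First let $\tilde c<c$, and suppose the claim is false. Since $\tau\ge0$, we have $t-\tau(t)\to-\infty$ as $t\to-\infty$. So for some $t_1<\beta$, the maximum of $t-\tau(t)$ over $(-\infty,t_1]$ is attained at a point $t_0<t_1$. Translate $\phi$ so that this maximum is $0$. Then $t\le\tau(t)$ for $t\le t_1$, and hence
$$U\le\phi\ \text{ on }(-\infty,t_1],\qquad U(t_0)=\phi(t_0),\qquad t_0=\tau(t_0)\in[0,T).$$

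If $t_0=0$, then $\phi(0)=0$ and $\phi>0$ on $(0,t_1]$. By Lemma 1, $\phi$ is the shot for $(\tilde c,\tilde r)$. By (5), $(\phi/U)^{m-1}\to\tilde c/c<1$ as $t\downarrow0$. This contradicts $U\le\phi$.

If $t_0>0$, then $\phi'=U'>0$ and $(\phi^m-U^m)''\ge0$ at $t_0$. By (9), we also have
$$\phi(t_0-\tilde c\tilde r)\ge U(t_0-\tilde c\tilde r)\ge U(t_0-cr).$$
Subtracting the two equations gives the contradiction
$$0\le D(\phi^m-U^m)''(t_0)=(\tilde c-c)U'(t_0)+b(U(t_0-cr))-b(\phi(t_0-\tilde c\tilde r))<0.$$

Now let $\tilde c=c$. Apply the case just proved to the shots for $(c_n,r)$, where $c_n\downarrow c$. Given $t_1<\beta$, choose $S<T$ with $U(S)>\sup_{t\le t_1}\phi(t)$. By Lemma 2, for large $n$ we have $U_{c_n}'>0$ on $(0,S]$ and $\sup_{t\le t_1}\phi(t)<U_{c_n}(S)<K$. The corresponding functions $\tau_n$ are thus defined on $(-\infty,t_1]$, and they converge pointwise to $\tau$. Monotonicity passes to the limit. ∎

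**Proposition 6.** *If (9) holds and $U$ connects, then $\tilde c=c$, $\tilde r=r$, and $\phi$ is a translate of $U$.*

*Proof.* Here $\ell=K$ and $T=\infty$. By Lemma 1, $\{\phi>0\}=(\alpha,\infty)$ for some $\alpha\ge-\infty$. On $(\alpha,\beta)$ we have $f(\phi)>0$ and $\tau\in C^1$, and $\tau'\le1$ by Lemma 5. Moreover, $\tau(\alpha+)=0$ and $\tau(\beta-)=\infty$. The chain rule, identity (4) for both waves, and (9) give
$$0\le\int_\alpha^\beta f(\phi)(1-\tau')\,dt=\int_\alpha^\beta f(\phi)\,dt-\int_0^\infty f(U)\,dt\le(\tilde c-c)K+(\tilde c\tilde r-cr)\,b(K)\le0.$$
Equality holds throughout, so $\tilde c=c$, $\tilde r=r$ and $\tau'\equiv1$. The limits of $\tau$ then force $\alpha>-\infty$, $\beta=\infty$ and $\tau(t)=t-\alpha$ on $(\alpha,\infty)$. Thus $\phi=U(\cdot-\alpha)$. ∎

## 5. Proof of the Theorem

**Parts 1 and 2.** Proposition 4 gives a speed $c^*$ whose shot connects, which is part 1. Proposition 6 with $\tilde r=r$ is part 2. Applied to the larger of two connecting speeds, it also shows that $c^*$ is the only connecting speed.

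**Part 3.** By Lemma 1 and the regularity noted in Section 2, it suffices to exclude a sharp wave of speed $c>c^*$. After translation, such a wave is the shot $U_c$. It does not overshoot, since it is at most $K$. It does not connect, since $c\ne c^*$. So it turns, at a time $T$ and a height $\ell<K$.

Apply Lemma 5 to this shot and the wave $\phi=U_{c^*}$. Then $0<\beta<\infty$, and
$$\phi'(t)=U_c'(\tau(t))\,\tau'(t)\le U_c'(\tau(t))\longrightarrow U_c'(T)=0\qquad(t\uparrow\beta).$$
This contradicts $\phi'(\beta)>0$.

**Part 4.** Let $0\le r_1<r_2$ and $c_i=c^*(r_i)$. If $c_1\le c_2$, then also $c_1r_1\le c_2r_2$, and Proposition 6 gives $r_1=r_2$, a contradiction. So $c_2<c_1$. If $c_2r_2\le c_1r_1$, then Proposition 6 with the roles exchanged gives the same contradiction. So $c_1r_1<c_2r_2$. ∎

## 6. Remarks

**Regularity.** By (5), $U'\sim c^*U^{2-m}/(Dm)$ as $t\downarrow0$. So the sharp wave is $C^1$ on $\mathbb R$ exactly when $m<2$, as found in [1]. By part 4,
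$$\frac{r_1}{r_2}<\frac{c^*(r_2)}{c^*(r_1)}<1\qquad(0<r_1<r_2),$$
so $c^*$ is locally Lipschitz on $(0,\infty)$.

**Monostability cannot be omitted.** Suppose we drop the condition $f>0$ on $(0,K)$. A nondecreasing wave still satisfies $P\ge0$ and $P'\ge-f(\phi)$ where $\phi>0$. Multiplying by $P=a(\phi)\phi'$ and integrating gives $\int_0^K af\ge0$.

Now take $K=1$, $m=2$, $w=s(1-s)$, $d(s)=4s$ and $b(s)=4s+w-10w^2$. These functions are smooth and nondecreasing, they agree at $0$ and $1$, and $b'(0)=5>d'=4>b'(1)=3$. They therefore satisfy the displayed hypotheses of [1]. However, $\int_0^1 sf(s)\,ds=-1/12$, so there is no increasing wave for any $c>0$ and $r\ge0$.
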